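\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Span}{Span}

\title[Multi-solitons for $1$d NLS by monotonicity]{Asymptotic Stability of Multi-Solitons for the One-Dimensional $L^2$-Supercritical NLS by a Monotonicity Formula}
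\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the equation $i\partial_t\psi+\partial_x^2\psi+|\psi|^{2k}\psi=0$ on the line. Chen and Moutinho proved that, for $k>\frac{11}4$, a sum of $m$ well-separated solitons with distinct velocities is asymptotically stable along a Lipschitz manifold of codimension $m$. Their argument rests on a scattering theory for several moving matrix potentials. We give a short proof that needs no such theory. The radiation is controlled by one almost monotone functional, and the only facts quoted about the linearized flow concern a single soliton. The proof covers every $k>2$ and every small perturbation $r\in H^1$ with $xr\in L^2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
We consider the focusing Schr\"odinger equation
\begin{equation}\label{NLS}
i\partial_t\psi+\partial_x^2\psi+f(\psi)=0,\qquad f(\psi)=|\psi|^{2k}\psi,\qquad x\in\R,
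\end{equation}
in the $L^2$-supercritical range $k>2$. Its solitary waves are
\[
e^{i(\frac{vx}2-\frac{v^2t}4+\alpha^2t+\gamma)}\phi_\alpha(x-vt-y),\qquad
\phi_\alpha(x)=\alpha^{\frac1k}\phi(\alpha x),\qquad \phi(x)=(k+1)^{\frac1{2k}}\sech^{\frac1k}(kx).
\]
Each of them has one exponentially unstable direction. Krieger and Schlag \cite{KS} showed that a single solitary wave is asymptotically stable along a manifold of codimension one. Solutions converging to a sum of solitary waves were constructed by C\^ote, Martel and Merle \cite{CMM}.

For sums of stable solitons, asymptotic stability was obtained under spectral assumptions in \cite{Per2,RSS} in dimension at least three, and by Perelman \cite{Per1} for two fast solitons on the line. Martel, Merle and Tsai \cite{MMT} proved orbital stability by monotonicity of localized momenta, assuming that the relative velocities are large compared with the differences of the frequencies.

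Chen and Moutinho \cite{CM} treated \eqref{NLS} for $k>\frac{11}4$, with any number of solitons and any distinct velocities. The main difficulty is that radiation decays only like $t^{-1/2}$ and is reflected back and forth between the solitons. They describe these reflections in two companion papers \cite{CM1,CM2}, which establish dispersive estimates for matrix charge transfer models. They then construct the solution by an iteration on growing time intervals.

The present paper proves their main theorem without analysing the reflections. A wave loses speed when it is reflected by a receding soliton, and we express this by a monotonicity formula. Nothing from \cite{CM,CM1,CM2} is used.

Several ingredients come from earlier work. Our functional combines the pseudo-conformal energy \cite{GV} with localized momenta in the spirit of \cite{MMT} and of Graf's propagation estimates \cite{Graf}. Near each soliton we use the virial computation of Kowalczyk, Martel and Mu\~noz \cite{KMM}. We close it by applying a smoothing estimate to the cut-off solution, which is the method of Cuccagna and Maeda \cite{CuM}; see also \cite{Miz}. The unstable parameters are selected topologically as in \cite{CMM}, and the Lipschitz bound is an invariant cone argument in the manner of \cite{BJ}. What we add is the functional itself, including a localized quadratic correction that removes the velocity restriction of \cite{MMT}.

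\subsection{Main results}
\subsubsection{Some notations}
We regard $L^2(\R;\mathbb C)$ as a real Hilbert space, with $(u,w)=\Rea\int u\bar w$ and norm $\|\cdot\|$. Derivatives of $f$ are real derivatives. We put $\|r\|_{H^{1,1}}=\|r\|_{H^1}+\|xr\|$. The linearization of \eqref{NLS} at $e^{it}\phi$ is $\partial_tw=Aw$, where
\[
A=A_0+W,\qquad A_0=i(\partial_z^2-1),\qquad W=if'(\phi).
\]
It has real eigenvalues $\pm\nu$, $\nu>0$, with eigenfunctions $Z^\pm$; see \S\ref{sec:spec}. To parameters $(\alpha_\ell,v_\ell,y_\ell,\theta_\ell)$ we associate the map
\[
(G_\ell w)(x)=\alpha_\ell^{\frac1k}e^{i(\theta_\ell+\frac12v_\ell(x-y_\ell))}w\big(\alpha_\ell(x-y_\ell)\big).
\]
Fix a configuration $\sigma=\{(v^0_\ell,y^0_\ell,\alpha^0_\ell,\gamma^0_\ell)\}_{\ell=1}^m$. Let $G_\ell^0$ be the corresponding maps, with $\theta^0_\ell=\gamma_\ell^0+\frac12v_\ell^0y_\ell^0$. The multi-soliton and its unstable space are
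\[
\mathcal Q_\sigma=\sum_{\ell=1}^mG^0_\ell\phi=\sum_{\ell=1}^me^{i(\frac12v^0_\ell x+\gamma^0_\ell)}\phi_{\alpha^0_\ell}(x-y^0_\ell),\qquad
\mathcal U_\sigma=\Span_\R\{G_1^0Z^+,\dots,G_m^0Z^+\}.
\]

\subsubsection{Asymptotic stability}
The hypotheses are the following, with $K$ as in the theorem below.
\begin{itemize}
\item[(H1)] The velocities are distinct: $v^0_\ell-v^0_{\ell+1}\ge c$ for all $\ell<m$ and some $c\in(0,1]$.
\item[(H2)] The centers are well separated: $y^0_\ell-y^0_{\ell+1}\ge L$ for all $\ell<m$ and some $L\ge K/c$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $k>2$, $m\ge1$ and $\alpha_1^0,\dots,\alpha_m^0>0$. There are constants $K,\kappa_*>0$ depending only on these data, and $K_v\ge1$ depending also on $\max_\ell|v_\ell^0|$, with the following property. Assume \textup{(H1)} and \textup{(H2)}, and set
\[
\eps=e^{-\kappa_*L},\qquad \delta_0=\eps/K_v,\qquad \mathcal B=\{r:\|r\|_{H^{1,1}}<\delta_0^2\}.
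\]
There is a map $g_\sigma:\mathcal B\to\mathcal U_\sigma$ satisfying
\begin{equation}\label{eq:g}
\|g_\sigma(r)-g_\sigma(r_1)\|\le K\|r-r_1\|,\qquad \|g_\sigma(r)\|\le K\eps^2=KK_v^2\delta_0^2,
\end{equation}
such that for each $r\in\mathcal B$ the solution of \eqref{NLS} with $\psi(0)=\mathcal Q_\sigma+r+g_\sigma(r)$ exists for all $t\ge0$. Moreover, there are $\psi_+\in H^1$ and constants $\alpha_{\ell,\infty}>0$, $v_{\ell,\infty}$, $y_{\ell,\infty}$, $\gamma_{\ell,\infty}$ for which
\begin{equation}\label{eq:main}
\Big\|\psi(t)-\sum_{\ell=1}^me^{i\left(\frac{v_{\ell,\infty}x}2-\frac{v_{\ell,\infty}^2t}4+\alpha_{\ell,\infty}^2t+\gamma_{\ell,\infty}\right)}\phi_{\alpha_{\ell,\infty}}(x-v_{\ell,\infty}t-y_{\ell,\infty})-e^{it\partial_x^2}\psi_+\Big\|_{H^1}\le\frac{C_\sigma\delta_0}{(1+t)^{\frac14}}.
\end{equation}
Here $C_\sigma$ denotes a constant that may depend on $k,\sigma,c,L$, but not on $r$ or $t$.
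\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 1.1]{CM}. There $k>\frac{11}4$, and $r$ lies in a subspace of finite codimension of a space $\Sigma\subset H^{1,1}$ whose norm also controls $\la x\ra r$ in $W^{1,1}$. The correction $g_\sigma$ there takes values in the center-unstable space, which contains $\mathcal U_\sigma$. As in \cite{CM}, the required separation depends on the velocities only through the smallest gap, and is linear in its inverse. No upper bound on $y_1^0-y_m^0$ or $v_1^0-v_m^0$ is needed. We do not track the dependence of $K$ on $m$ and the $\alpha^0_\ell$.

The proof in \cite{CM} passes through a pointwise local decay rate slightly better than $t^{-5/4}$ for data in $\Sigma$. We neither need nor recover that intermediate estimate. The integrated bound in (iii) below takes its place.
\end{remark}

We deduce Theorem \ref{thm:main} from a more precise statement.

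\begin{theorem}\label{thm:precise}
In the setting of Theorem \ref{thm:main}, there is a map $g_\sigma:\mathcal B\to\mathcal U_\sigma$ satisfying \eqref{eq:g} such that the solution with $\psi(0)=\mathcal Q_\sigma+r+g_\sigma(r)$ is global and has the form
\begin{equation}\label{eq:decomp}
\psi=\sum_{\ell=1}^mG_\ell\big(\phi+b_\ell^+Z^++b_\ell^-Z^-\big)+u .
\end{equation}
The real parameters $\alpha_\ell,v_\ell,y_\ell,\theta_\ell,b_\ell^\pm$ are $C^1$ functions of $t\ge0$, with $\frac12\alpha_\ell^0\le\alpha_\ell\le2\alpha_\ell^0$, and:
\begin{itemize}
\item[(i)] $\|u(t)\|_{L^\infty}\le C_\sigma\eps(1+t)^{-\frac12}$ and $|b^\pm_\ell(t)|\le C_\sigma\eps(1+t)^{-2}$;
\item[(ii)] $F:=\partial_tu-i\partial_x^2u-if(u)$ satisfies $\|F(t)\|_{W^{1,1}}\le C_\sigma\eps(1+t)^{-1}$;
\item[(iii)] $\displaystyle\int_0^\infty(1+t)^{\frac54}\Big(|\dot\alpha_\ell|+|\dot v_\ell|+|\dot y_\ell-v_\ell|+\big|\dot\theta_\ell-\alpha_\ell^2-\tfrac14v_\ell^2\big|\Big)dt\le C_\sigma\eps$.
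\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} using Theorem \ref{thm:precise}]
By (iii), $\alpha_\ell$ and $v_\ell$ approach limits at the rate $\eps(1+t)^{-5/4}$. Integrating once more, we find constants for which
\[
|y_\ell-v_{\ell,\infty}t-y_{\ell,\infty}|+\big|\theta_\ell-(\alpha_{\ell,\infty}^2+\tfrac14v_{\ell,\infty}^2)t-\theta_{\ell,\infty}\big|\le C_\sigma\eps(1+t)^{-\frac14}.
\]
With (i), this shows that the sum in \eqref{eq:decomp} is within $C_\sigma\eps(1+t)^{-1/4}$ in $H^1$ of the sum in \eqref{eq:main}, where $\gamma_{\ell,\infty}=\theta_{\ell,\infty}-\frac12v_{\ell,\infty}y_{\ell,\infty}$.

Since $\psi$ is bounded in $L^\infty$, conservation of mass and energy bounds $\psi$, and hence $u$, in $H^1$. Thus $\|f(u)\|_{H^1}\le C_\sigma\eps(1+t)^{-k}$. The Strichartz estimate for the free equation gives
\[
\Big\|\int_t^\infty e^{-is\partial_x^2}\big(if(u)+F\big)ds\Big\|_{H^1}\lesssim\|f(u)\|_{L^1(t,\infty;H^1)}+\|F\|_{L^{4/3}(t,\infty;W^{1,1})}\le C_\sigma\eps(1+t)^{-\frac14}.
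\]
Take $\psi_+=u(0)+\int_0^\infty e^{-is\partial_x^2}(if(u)+F)\,ds$.
\end{proof}

\subsubsection{Center-stable manifolds}
Since $g_\sigma$ is defined on a full ball, the codimension $m$ statement follows by restriction.

\begin{corollary}
Let $\Pi$ be a closed complement of $\mathcal U_\sigma$ in $H^{1,1}$. Then $\{\mathcal Q_\sigma+r+g_\sigma(r):r\in\Pi\cap\mathcal B\}$ is a Lipschitz graph of codimension $m$, and every solution starting on it satisfies \eqref{eq:main}.
\end{corollary}

\subsection{Organization and notations}
Section \ref{sec:prelim} contains the linear estimates for one soliton and reduces Theorem \ref{thm:precise} to two propositions. These are proved in Sections \ref{sec:exist} and \ref{sec:lip}.

From now on, $C$ and the constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $k$, $m$ and the $\alpha_\ell^0$. We write $\la z\ra=(1+z^2)^{1/2}$ and $\varrho(z)=e^{-\la z\ra/2}$. Equation \eqref{NLS} is locally well posed in $H^{1,1}$, and a solution continues as long as its $H^1$ norm is bounded. Differential identities are computed for smooth solutions and extend, in integrated form, by the usual approximation; see \cite{Caz}.

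\section{Preliminaries and main ideas}\label{sec:prelim}
\subsection{Spectral theory}\label{sec:spec}
For $\vec w=(w,\bar w)$, the equation $\partial_tw=Aw$ reads $i\partial_t\vec w=\mathcal H\vec w$, where
\[
\mathcal H=\mathcal H_0+\phi^{2k}\begin{bmatrix}-k-1&-k\\k&k+1\end{bmatrix},\qquad
\mathcal H_0=\mathfrak p_3(1-\partial_z^2),\qquad \mathfrak p_3=\begin{bmatrix}1&0\\0&-1\end{bmatrix}.
\]
The following is taken from \cite[Sections 6--9]{KS}. The last estimate is Proposition 8.1 there.

\begin{theorem}[Krieger--Schlag]\label{thm:KS}
Let $k>2$. The spectrum of $\mathcal H$ consists of the essential spectrum $(-\infty,-1]\cup[1,\infty)$, the eigenvalue $0$ of algebraic multiplicity four, and two simple eigenvalues $\pm i\nu$. Let $P_d$ be the Riesz projection for $\{0,\pm i\nu\}$ and $P_c=1-P_d$. For $t\ne0$, the operator $U(t)=e^{-it\mathcal H}P_c$ satisfies
\[
\|U(t)w\|\lesssim\|w\|,\qquad \|U(t)w\|_{L^\infty}\lesssim|t|^{-\frac12}\|w\|_{L^1},\qquad
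\|\la z\ra^{-1}U(t)w\|_{L^\infty}\lesssim|t|^{-\frac32}\|\la z\ra w\|_{L^1}.
\]
\end{theorem}

In scalar notation, the range of $P_d$ is
\[
\mathcal Z=\ker A^2\oplus\R Z^+\oplus\R Z^-,\qquad \ker A^2=\Span_\R\{\Lambda\phi,\ \phi',\ iz\phi,\ i\phi\},\qquad\Lambda=\tfrac1k+z\partial_z .
\]
The elements of $\mathcal Z$ and their derivatives are $O(e^{-3|z|/4})$. The flow $e^{tA}$ preserves the symplectic form $(iw_1,w_2)$. Since $\mathcal H^*=\mathfrak p_3\mathcal H\mathfrak p_3$, this form is nondegenerate on $\mathcal Z$, and $P_dw=0$ if and only if $(iw,Z)=0$ for all $Z\in\mathcal Z$.

\subsection{Linear theory for one soliton}
We need two consequences of Theorem \ref{thm:KS}. The first is a smoothing estimate of the type used in \cite{Miz,CuM}.

\begin{lemma}\label{lem:kato}
Let $\partial_tw=\alpha(t)^2Aw+h$ on $[0,t_*]$, where $\alpha(t)$ is comparable to $1$. Then
\[
\int_0^{t_*}\|\la z\ra^{-2}P_cw\|^2dt\lesssim\|\la z\ra^2w(0)\|^2+\int_0^{t_*}\|\la z\ra^{\frac23}h\|^2dt .
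\]
\end{lemma}
\begin{proof}
A change of the time variable reduces to $\alpha=1$. The contribution of $w(0)$ is bounded by the first and third estimates of Theorem \ref{thm:KS}. For the Duhamel term, by Plancherel's theorem in time, it suffices to show that $\mathcal R(\mu)=(\mathcal H-\mu)^{-1}P_c$ maps $L^1$ to $\la z\ra L^\infty$ uniformly in $\mu\notin\R$. As $\mathcal R(\mu)^*=\mathfrak p_3\mathcal R(\bar\mu)\mathfrak p_3$, this is dual to the bound
\begin{equation}\label{eq:res}
\|\mathcal R(\mu)h\|_{L^\infty}\lesssim\|\la z\ra h\|_{L^1}.
\end{equation}
Let $w=\mathcal R(\mu)h$ and $\|\la z\ra h\|_{L^1}=1$. The resolvent is a Laplace transform of $U(t)$, so the last two estimates of Theorem \ref{thm:KS} give $|w(z)|\lesssim\la z\ra$. Hence $\tilde h=(\mathcal H_0-\mu)w$ satisfies $\|\la z\ra\tilde h\|_{L^1}\lesssim1$. Each component of $w$ has the form $w_j(z)=\pm\frac i{2\xi}\int e^{i\xi|z-z'|}\tilde h_j(z')\,dz'$ with $\Ima\xi>0$. Since $|e^{i\xi|z-z'|}-e^{i\xi(|z|+|z'|)}|\le2|\xi||z'|$, we get $|w_j(z)-e^{i\xi|z|}w_j(0)|\lesssim1$. This proves \eqref{eq:res}.
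\end{proof}

The linearized flow conserves neither $\|w\|^2$ nor $\|w'\|^2$. The next lemma says that both become conserved after adding localized forms. The first corrected quantity is the quasi-particle number familiar from Bogoliubov theory.

\begin{lemma}\label{lem:forms}
There is a symmetric real-bilinear form $n$ with $|n(w_1,w_2)|\lesssim\|\varrho w_1\|\,\|\varrho w_2\|_{H^{-1}}$ such that, with $e(w_1,w_2)=-(f'(\phi)w_1,w_2)-n(w_1,w_2)$,
\begin{equation}\label{eq:forms}
n(w,Aw)=-(w,Ww),\qquad e(w,Aw)=-\big(w',(Ww)'\big)\qquad(w\in H^1).
\end{equation}
Moreover,
\begin{equation}\label{eq:coer}
\|w\|^2+n(w,w)\ge C^{-1}\|w\|^2-C\|P_dw\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
For real $s$ let $\mathcal R=(s-A)^{-1}P_c$ and $\mathcal R_0=(s-A_0)^{-1}$. By Theorem \ref{thm:KS}, $\mathcal R$ is bounded on $L^2$ uniformly in $s$. The resolvent identity gives
\[
\mathcal R=\mathcal R_0P_c+\mathcal R_0\,W(P_c+\mathcal RW)\,\mathcal R_0 ,
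\]
and $W(P_c+\mathcal RW)=W-WP_d+W\mathcal RW$ is uniformly bounded from $\varrho^{-1}L^2$ to $\varrho L^2$. The kernel of $\mathcal R_0$ is $\frac1{2i\xi}e^{-\xi|z-z'|}$, where $\xi=\sqrt{1-is}$ satisfies $\Rea\xi-\frac12\gtrsim\la s\ra^{1/2}$. Therefore
\[
\|\varrho\mathcal R_0w\|\lesssim\la s\ra^{-1}\|\varrho w\|,\qquad \|\varrho\mathcal R_0w\|\lesssim\la s\ra^{-\frac12}\|\varrho w\|_{H^{-1}},
\]
and the same holds for $\mathcal R_0^*$. On the Fourier side one sees that $\frac1\pi\int_{-M}^M\mathcal R_0\,ds\to-i$ strongly. Hence
\[
\mathcal J:=\lim_{M\to\infty}\frac1\pi\int_{-M}^M\mathcal R\,ds=-iP_c+\mathcal K,\qquad \mathcal K=\frac1\pi\int_\R\mathcal R_0W(P_c+\mathcal RW)\mathcal R_0\,ds .
\]
Let $n$ be the symmetric part of $-(w_1,P_dw_2)-(iw_1,\mathcal Kw_2)$. It obeys the stated bound because $\la s\ra^{-3/2}$ is integrable.

The quantity $\|w\|^2+n(w,w)=-(iw,\mathcal Jw)$ is conserved by $e^{tA}$, since $\mathcal J$ commutes with this symplectic flow. Subtracting it from the conserved energy $\|w'\|^2+\|w\|^2-(f'(\phi)w,w)$ shows that $\|w'\|^2+e(w,w)$ is conserved too. Differentiating these two laws at $t=0$ gives \eqref{eq:forms} for smooth $w$, and then for $w\in H^1$ by density.

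If $P_dw=0$, Theorem \ref{thm:KS} gives $\|e^{tA}w\|\gtrsim\|w\|$ and, by density, $\|\varrho e^{tA}w\|\to0$. Thus $\|w\|^2+n(w,w)=\lim_{t\to\infty}\|e^{tA}w\|^2\gtrsim\|w\|^2$. This implies \eqref{eq:coer}.
\end{proof}

\subsection{Some technical preparations}
Let $\kappa=\frac1{40}\min_\ell\alpha_\ell^0$ and $\nu_0=\frac\nu8\min_\ell(\alpha_\ell^0)^2$. We first fix a large constant $B\ge4/\kappa$, and then take $K$ large depending on $B$. Set
\[
\eta=\frac{B^2}L\le\frac c{16},\qquad \eps=e^{-\frac L{40B}},\qquad T=\frac8c\Big(L+\max_\ell|y^0_\ell|\Big),\qquad \lambda(t)=1+\frac tT .
\]
Since $L\ge K$ is large, any fixed power of $L$ is small compared with any fixed negative power of $\eps$. We use this without comment.

\subsubsection{Linearized equation}
We write a solution in the form \eqref{eq:decomp}, with the abbreviations
\[
Q_\ell=G_\ell\phi,\qquad \mathsf b_\ell=b_\ell^+Z^++b_\ell^-Z^-,\qquad S_\ell=G_\ell(\phi+\mathsf b_\ell),\qquad u_\ell=G_\ell^{-1}u .
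\]
The $6m$ parameters are fixed by the conditions $P_du_\ell=0$. A direct computation gives
\begin{gather}
(\partial_t-i\partial_x^2)G_\ell w=G_\ell(\partial_tw-\alpha_\ell^2A_0w+M_\ell w),\label{eq:frame}\\
M_\ell=\frac{\dot\alpha_\ell}{\alpha_\ell}\Lambda-\alpha_\ell(\dot y_\ell-v_\ell)\partial_z+\frac{\dot v_\ell}{2\alpha_\ell}\,iz+i\Big(\dot\theta_\ell-\frac{v_\ell\dot y_\ell}2+\frac{v_\ell^2}4-\alpha_\ell^2\Big).\nonumber
\end{gather}
We collect the modulation speeds in
\[
\fm_\ell=M_\ell\phi+(\dot b_\ell^+-\nu\alpha_\ell^2b_\ell^+)Z^++(\dot b_\ell^-+\nu\alpha_\ell^2b_\ell^-)Z^-\in\mathcal Z .
\]
Let $|\fm|$ be the sum of the absolute values of all $6m$ coefficients. Write $b^\pm=(b_\ell^\pm)_\ell\in\R^m$ and $b=(b^+,b^-)$. Then
\begin{equation}\label{eq:u}
\partial_tu=i\partial_x^2u+if(u)+F,\qquad F=\sum_\ell\Phi_\ell+F_1,\qquad \Phi_\ell=if'(Q_\ell)u,\qquad F_1=iN-\sum_\ell G_\ell\Psi_\ell,
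\end{equation}
where
\begin{align*}
N&=f\Big(\sum_\ell S_\ell+u\Big)-\sum_\ell f(S_\ell)-f(u)-\sum_\ell f'(Q_\ell)u,\\
\Psi_\ell&=\fm_\ell+M_\ell\mathsf b_\ell-i\alpha_\ell^2\big(f(\phi+\mathsf b_\ell)-f(\phi)-f'(\phi)\mathsf b_\ell\big).
\end{align*}
In the frame of the $\ell$-th soliton,
\begin{equation}\label{eq:ul}
\partial_tu_\ell=\alpha_\ell^2Au_\ell-M_\ell u_\ell+G_\ell^{-1}\big(if(u)+F-\Phi_\ell\big).
\end{equation}
Pairing \eqref{eq:ul} with $iZ$, $Z\in\mathcal Z$, gives a linear system for $(\fm_\ell)_\ell$. While $u$ and $b$ are small and the solitons are far apart, its matrix is close to a block diagonal one, each block being the Gram matrix of the symplectic form on $\mathcal Z$. It is then an ordinary differential equation for the parameters, and it propagates the conditions $P_du_\ell=0$.

\subsubsection{Initial data}
For $r\in\mathcal B$ and $a\in\R^m$ with $|a|\le\eps$, we consider
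\begin{equation}\label{eq:data}
\psi(0)=\mathcal Q_\sigma+r+\sum_\ell a_\ell G_\ell^0Z^+ .
\end{equation}
If $r=0$, the decomposition holds with $G_\ell=G_\ell^0$, $b^+=a$, $b^-=0$ and $u=0$. The Jacobian of the conditions $P_du_\ell=0$ is invertible for the reason just given. The implicit function theorem therefore provides a decomposition for every $r\in\mathcal B$, continuous in $a$. The change of the parameters and the quantity $\|u(0)\|_{H^1}+T^{-1}\|xu(0)\|$ are at most $C_v\|r\|_{H^{1,1}}\le C_vK_v^{-2}\eps^2$, where $C_v$ depends on $\sigma$ only through the $\alpha_\ell^0$ and $\max_\ell|v_\ell^0|$. We take $K_v$ much larger than $C_v$.

\subsection{Main ideas for the proof of Theorem \ref{thm:precise}}
Assign each point $x$ to the nearest soliton, and measure the kinetic energy of $u$ there relative to that soliton. A free wave which crosses the midpoint between two receding solitons is slower relative to the one it approaches. So the sum of these relative energies decreases in the gaps. At a soliton it is conserved once the form $e$ of Lemma \ref{lem:forms} is added.

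We apply this idea to the operator
\[
P=-2i\lambda\partial_x-\frac xT ,
\]
which commutes with $\partial_t-i\partial_x^2$, in place of the velocity operator $-2i\partial_x$. The factor $\lambda$ turns a bound on the energy into a decay rate. A small additional virial term at each soliton produces local dissipation, and Lemma \ref{lem:kato} shows that this dissipation absorbs all local errors. The result is the following.

\begin{proposition}\label{prop:exist}
For every $r\in\mathcal B$ there is $a\in\R^m$ with $|a|\lesssim\eps^2$ such that the solution with data \eqref{eq:data} and its decomposition exist for all $t\ge0$. They satisfy \textup{(i)--(iii)} of Theorem \ref{thm:precise} and
\begin{equation}\label{eq:trapped}
\|u\|+\|u\|_{L^\infty}\lesssim L\eps,\qquad |b|+|\fm|+|\alpha_\ell-\alpha_\ell^0|\lesssim\eps,\qquad y_\ell-y_{\ell+1}\ge L/2 .
\end{equation}
\end{proposition}

The dependence on $r$ requires no decay, only the gap between $\nu$ and the rest of the spectrum.

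\begin{proposition}\label{prop:lip}
If $(r,a)$ and $(r^*,a^*)$ are two pairs as in Proposition \ref{prop:exist}, then $|a-a^*|\lesssim\|r-r^*\|$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:precise} using Propositions \ref{prop:exist} and \ref{prop:lip}]
Set $g_\sigma(r)=\sum_\ell a_\ell G^0_\ell Z^+$, with $a$ given by Proposition \ref{prop:exist}. The two propositions give \eqref{eq:g} and the remaining assertions, with $\kappa_*=1/(40B)$.
\end{proof}

\section{Proof of Proposition \ref{prop:exist}}\label{sec:exist}
\subsection{Basic setting for \emph{a priori} estimates}
We work on an interval $[0,t_*]$ on which the decomposition exists and
\begin{equation}\label{boot1}
\lambda^2|b^+|\le\eps,\qquad\int_0^{t}\lambda|\fm|\,ds\le\eps .
\end{equation}
Define
\[
x_\ell=y_\ell^0+\int_0^tv_\ell\,ds,\qquad p_\ell=\lambda v_\ell-\frac{x_\ell}T,\qquad\text{so that}\qquad \dot x_\ell=v_\ell,\qquad\dot p_\ell=\lambda\dot v_\ell .
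\]
For $\ell<m$ let $c_\ell=v^0_\ell-v^0_{\ell+1}$, $d_\ell=x_\ell-x_{\ell+1}$ and $\beta_\ell=p_\ell-p_{\ell+1}$. By \eqref{boot1}, the quantities $\alpha_\ell-\alpha_\ell^0$, $v_\ell-v_\ell^0$, $y_\ell-x_\ell$ and $p_\ell-p_\ell(0)$ are $O(\eps)$. With our choice of $T$ it follows that
\[
d_\ell\ge L+\tfrac12c_\ell t\ge d:=L+\tfrac12ct,\qquad \tfrac12c_\ell\le\beta_\ell\le2c_\ell,\qquad\lambda\le 2d/L .
\]
We use the weights and error functions
\[
\rho_\ell=e^{-\kappa|x-x_\ell|},\qquad\zeta_\ell=e^{-|x-x_\ell|/B},\qquad \iota_0=e^{-\frac d{4B}},\qquad\iota=\iota_0+\sum_{\ell<m}c_\ell e^{-\frac{d_\ell}{4B}} .
\]
Note that $\varrho(\alpha_\ell(x-y_\ell))\lesssim\rho_\ell^{10}$, $\rho_\ell\le\zeta_\ell^4$, and $\rho_j\rho_\ell\le\iota_0$ for $j\ne\ell$. We call $\{|x-x_\ell|\le d/4\}$ the \emph{near zone} of soliton $\ell$. Outside it, $\zeta_\ell\le\iota_0$. Elementary integration gives
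\begin{equation}\label{eq:iota}
\lambda^4\iota_0\lesssim\eps^{10},\qquad\int_0^{t_*}\lambda^2\iota\,dt\lesssim L\eps^{10},\qquad\int_0^{t_*}\frac{\lambda\beta_\ell}{d_\ell^3}\,dt\lesssim L^{-2}.
\end{equation}
The function $\iota$ need not be small pointwise, because the $c_\ell$ may be large.

\subsubsection{The velocity field}
Fix an even function $\chi_0\in C_c^\infty(-\frac14,\frac14)$, nonnegative and nonincreasing on $[0,\infty)$, with $\int\chi_0^2=1$. Put
\[
H(s)=\int_0^s\chi_0^2,\qquad H_1(s)=\int_s^\infty s'H'(s')\,ds',\qquad\varphi(z)=\sgn(z)\big(1-e^{-2|z|/B}\big).
\]
By concavity $H(s)\ge2s$ on $[0,\frac14]$. Hence the even function $H_1$ satisfies $0\le H_1\le\frac14(\frac14-H^2)$. For $\ell<m$ let
\[
s_\ell=\frac{x-\frac12(x_\ell+x_{\ell+1})}{d_\ell},\qquad\bar p_\ell=\frac{p_\ell+p_{\ell+1}}2,\qquad\pi_\ell=\bar p_\ell+\beta_\ell s_\ell,\qquad\beta_\ell'=\beta_\ell-2\eta\ge\tfrac34\beta_\ell ,
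\]
and define
\[
p^0=\frac{p_1+p_m}2+\sum_{\ell<m}\beta_\ell'H(s_\ell)+\eta\sum_{\ell=1}^m\sgn(x-x_\ell).
\]
This function is nondecreasing in $x$. It equals $p_\ell+\eta\sgn(x-x_\ell)$ in the near zone of soliton $\ell$, and $\bar p_\ell+\beta'_\ell H(s_\ell)$ on $(x_{\ell+1},x_\ell)$. We smooth its jumps using $\tau_\ell=\sgn(x-x_\ell)-\varphi(x-x_\ell)=\sgn(x-x_\ell)\zeta_\ell^2$, and set
\begin{gather*}
p=p^0-\eta\sum_\ell\tau_\ell,\qquad
q=\sum_{\ell<m}q_\ell+2\eta\sum_\ell\tau_\ell(p^0-p_\ell)+\eta^2\Big(m^2+1-\big(\textstyle\sum_\ell\tau_\ell\big)^2\Big),\\
q_\ell=\beta_\ell'^2\big(\tfrac14-H(s_\ell)^2\big)-2\beta_\ell\beta_\ell'H_1(s_\ell).
\end{gather*}
Finally let $\omega_\ell=\frac{x-x_\ell}T+p-p_\ell$, and introduce the covariant derivatives
\[
D_\ell=\partial_x-\frac i2v_\ell,\qquad D=D_\ell-\frac{i\omega_\ell}{2\lambda}.
\]
The operator $D$ does not depend on $\ell$, since $P-p=-2i\lambda D$.

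\begin{lemma}\label{lem:field}
The following hold.
\begin{itemize}
\item[(a)] $\partial_x(p^2+q)=2\sum_{\ell<m}\beta'_\ell\pi_\ell\,\partial_xH(s_\ell)+2\eta\sum_\ell p_\ell\varphi'(x-x_\ell)$.
\item[(b)] $q\ge\eta^2$. At fixed $x,x_1,\dots,x_m$, we have $|\partial p/\partial p_j|\lesssim1$ and $|\partial q/\partial p_j|\lesssim\sqrt q$.
\item[(c)] In the near zone of soliton $\ell$, $|\omega_\ell|\lesssim\min\big(\frac\eta B\la x-x_\ell\ra,\ \eta+\frac{|x-x_\ell|}T\big)$.
\item[(d)] Everywhere, $\rho_\ell^{1/2}(|\omega_\ell|+\sqrt q)\lesssim\eta+\iota$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $p^2+q=(p^0)^2+\sum q_\ell-2\eta\sum p_\ell\tau_\ell+(m^2+1)\eta^2$. The derivative of $(p^0)^2+q_\ell$ on $(x_{\ell+1},x_\ell)$ is $2\beta'_\ell\pi_\ell\partial_xH(s_\ell)$. The jump $4\eta p_\ell$ of $(p^0)^2$ at $x_\ell$ cancels the jump of $-2\eta p_\ell\tau_\ell$.

(b) The bound on $H_1$ shows that $q_\ell$ is comparable to $\beta_\ell^2(\frac14-H(s_\ell)^2)$. Also $\tau_\ell(p^0-p_\ell)\ge0$. Thus $q\ge\eta^2+\sum q_\ell$, while $|\partial q/\partial p_j|\lesssim\eta+\sum\beta_\ell(\frac14-H(s_\ell)^2)$.

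(c) In the near zone, $p-p_\ell=\eta\varphi(x-x_\ell)-\eta\sum_{j\ne\ell}\tau_j$, with $|\tau_j|\le\iota_0\le1/B$. Moreover $|\varphi(z)|\le\min(1,2|z|/B)$ and $1/T\le\eta/B$.

(d) The set $\{|s_j|\le\frac14\}$, which carries $q_j$ and $\partial_xH(s_j)$, is at distance at least $d_j/4$ from every $x_\ell$. Hence $\zeta_\ell(|p^0-p_\ell|+\sum_j\sqrt{q_j})\lesssim\eta+\iota$, and (d) follows from the formulas for $p$ and $q$.
\end{proof}

\subsubsection{The bootstrap assumption}
Let
\[
\sE^2=\int\big(4\lambda^2|Du|^2+q|u|^2\big)dx,\qquad \sX^2=\sum_\ell\|\rho_\ell u\|^2 .
\]
At $t=0$ we have $|p|+\sqrt q\lesssim1+\max|v^0_\ell|$. We can therefore fix $K_v$ so that
\begin{equation}\label{eq:init}
\sE(0)+\sX(0)+\|u(0)\|+|b^-(0)|+|b^+(0)-a|\le\eps^2 .
\end{equation}
In addition to \eqref{boot1}, we assume on $[0,t_*]$ that
\begin{equation}\label{boot2}
\sE+\lambda\sX+\lambda^2|b^-|\le\eps .
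\end{equation}
We shall improve \eqref{boot2} and the second bound in \eqref{boot1} by a factor $\frac12$. Since $|\partial_x|u||\le|Du|$ and $q\ge\eta^2$, \eqref{boot2} implies
\begin{equation}\label{eq:point}
\|u\|\le\frac\eps\eta\le L\eps,\qquad\|u\|_{L^\infty}^2\le\frac{L\eps^2}\lambda,\qquad
|u(x)|\lesssim\sX+\la x-x_\ell\ra^{\frac12}\|Du\|\lesssim\frac\eps\lambda\la x-x_\ell\ra^{\frac12}.
\end{equation}

\subsection{Source terms and modulation parameters}
Put
\[
\Gamma(t,x)=\frac\eps\lambda\big(|u|+\sX+|b|\big)+\iota_0,\qquad \Gamma_*(t)=\frac\eps\lambda\big(\sX+|b|\big)+\iota_0,\qquad\text{so that}\quad\|\rho_\ell\Gamma\|\lesssim\Gamma_*\le1 .
\]

\begin{lemma}\label{lem:source}
We have
\begin{gather}
|\fm|\lesssim\sX^2+|b|^2+\iota_0\lesssim\eps^2\lambda^{-2},\label{eq:mod}\\
|F_1|\lesssim\Gamma\sum_\ell\rho_\ell^8,\qquad |DF_1|\lesssim\sum_\ell\rho_\ell^8\Big(\frac\eps\lambda|Du|+(1+|\omega_\ell|)\Gamma\Big),\label{eq:F1}\\
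\lambda^2|b^-|\lesssim\eps^2,\qquad\int_0^{t_*}\lambda|b|^2dt\lesssim\eps^2,\qquad\frac d{dt}\big(\lambda^2|b^+|\big)\ge\nu_0\lambda^2|b^+|-C\eps^2 .\label{eq:b}
\end{gather}
\end{lemma}
\begin{proof}
Let $N_1=N-\sum_\ell(f'(S_\ell)-f'(Q_\ell))u$, regarded as a function of the complex numbers $S_1,\dots,S_m,u$. Since $f\in C^3$ vanishes to second order at $0$, Taylor's formula gives, for bounded arguments,
\begin{gather*}
|N_1|\lesssim\sum_\ell|S_\ell||u|^2+\sum_{j\ne\ell}|S_j||S_\ell|,\qquad
|\partial_uN_1|\lesssim\sum_\ell|S_\ell||u|+\sum_{j\ne\ell}|S_j||S_\ell|,\\
|\partial_{S_\ell}N_1|\lesssim|u|^2+\sum_{j:\,j\ne\ell}|S_j| .
\end{gather*}
In addition,
\[
|S_\ell|+|D_\ell S_\ell|\lesssim\rho_\ell^{10},\qquad|S_\ell-Q_\ell|+|D_\ell(S_\ell-Q_\ell)|\lesssim|b|\rho_\ell^{10},\qquad|\Psi_\ell|+|\Psi_\ell'|\lesssim(|\fm|+|b|^2)\varrho .
\]
Pair \eqref{eq:ul} with $iZ$, $Z\in\mathcal Z$. The terms $\partial_tu_\ell$ and $Au_\ell$ drop out, and we obtain $|\fm|\lesssim\sX^2+|b|^2+\iota_0+(\sX+|b|+\iota_0)|\fm|$. This is \eqref{eq:mod}.

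Because $f(e^{i\theta}z)=e^{i\theta}f(z)$, the chain rule for $N$ holds with $D$ in place of $\partial_x$. The bounds \eqref{eq:F1} now follow from the estimates above, using $\rho_\ell|u|\lesssim\eps/\lambda$ and $|Dw|\le|D_\ell w|+|\omega_\ell w|$.

Finally, $\dot b_\ell^\pm=\pm\nu\alpha_\ell^2b_\ell^\pm+O(|\fm|)$, with $\nu\alpha_\ell^2\ge2\nu_0$, $2/T\le\nu_0$ and $\lambda^2|\fm|\lesssim\eps^2$. This gives the first and third bounds in \eqref{eq:b}. For the second, integrate
\[
\frac d{dt}\big[\lambda(|b^+|^2-|b^-|^2)\big]\ge\nu_0\lambda|b|^2-C\lambda|b||\fm|
\]
and use \eqref{boot1} and \eqref{boot2}.
\end{proof}

\subsection{Localized $L^2$ norm of $u$}
The virial terms will dissipate the quantity
\[
\sD^2=\sum_\ell\big(\|\partial_xV_\ell\|^2+|u(x_\ell)|^2\big),\qquad V_\ell=\zeta_\ell e^{-iv_\ell x/2}u .
\]
For $R=B$ or $R=B\lambda^{1/2}$, let
\[
\sY_R^2=\sum_\ell\Big(\int_{|x-x_\ell|\le2R}\big(|D_\ell u|^2+R^{-2}|u|^2\big)dx+\|\rho_\ell^{1/2}u\|^2\Big).
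\]
From $|V_\ell|\le|u(x_\ell)|+|x-x_\ell|^{1/2}\|\partial_xV_\ell\|$ and $\zeta_\ell|D_\ell u|\le|\partial_xV_\ell|+|V_\ell|/B$ we get
\begin{equation}\label{eq:D}
\sX+\|\rho_\ell D_\ell u\|+\sY_B\lesssim\sD,\qquad|u(x_\ell)|^2\lesssim\sX\sD .
\end{equation}
For both choices of $R$, the set $\{|x-x_\ell|\le2R\}$ lies in the near zone, and $R^2\le t+T$. On this set $|\omega_\ell|/\lambda\lesssim1/R$ by Lemma \ref{lem:field}(c). So the last estimate in \eqref{eq:point} gives
\begin{equation}\label{eq:Y}
\sY_R\lesssim\sX+\|Du\| .
\end{equation}

\begin{lemma}\label{lem:local}
Let $R=B$ or $R=B\lambda^{1/2}$, and let $\vartheta>0$ be a $C^1$ function of time with $|\dot\vartheta|\le2R^{-2}\vartheta$. For $t\le t_*$,
\[
\int_0^t\vartheta^2\sX^2ds\lesssim\eps^3\vartheta(0)^2+\int_0^t\vartheta^2\big(R^{-\frac23}\sY_R^2+\eps|b|^2+\iota_0\big)ds .
\]
\end{lemma}
\begin{proof}
Take a smooth cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and let $\chi$ be its value at $(x-x_\ell)/R$. By \eqref{eq:frame} and \eqref{eq:u}, $w=\vartheta G_\ell^{-1}(\chi u)$ solves $\partial_tw=\alpha_\ell^2Aw+h$, where
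\[
h=-M_\ell w+G_\ell^{-1}\Big[\dot\vartheta\chi u+\vartheta\Big((\chi_t+v_\ell\chi_x-i\chi_{xx})u-2i\chi_xD_\ell u+\chi\big(if(u)+F-\Phi_\ell\big)\Big)\Big].
\]
We have $|\chi_t+v_\ell\chi_x|+|\chi_{xx}|\lesssim R^{-2}$. By \eqref{eq:mod} and \eqref{eq:point}, $|\fm|\le R^{-3}$ and $\|u\|_{L^\infty}^{2k}\le R^{-2}$. With \eqref{eq:F1} this yields $\|h\|\lesssim\vartheta(R^{-1}\sY_R+\Gamma_*)$. Since $h$ is supported in $|z|\lesssim R$ and $\sX\le\sY_R$,
\[
\|\la z\ra^{\frac23}h\|^2\lesssim\vartheta^2\big(R^{-\frac23}\sY_R^2+\eps|b|^2+\iota_0\big).
\]
Also $\|\la z\ra^2w(0)\|^2\lesssim B^4\eps^4\vartheta(0)^2$ by \eqref{eq:init}. Finally, $P_du_\ell=0$ gives $P_dw=-\vartheta P_dG_\ell^{-1}((1-\chi)u)$. Hence
\[
\vartheta\|\rho_\ell u\|\lesssim\|\la z\ra^{-2}P_cw\|+\vartheta\|\rho_\ell(1-\chi)u\|\lesssim\|\la z\ra^{-2}P_cw\|+\vartheta e^{-\kappa R/2}\sY_R .
\]
Now apply Lemma \ref{lem:kato}.
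\end{proof}

\subsection{The monotonicity formula}
With $e$ from Lemma \ref{lem:forms}, define
\[
\cF=\sE^2-\frac{4\lambda^2}{k+1}\int|u|^{2k+2}dx+4\lambda^2\sum_\ell\alpha_\ell^{1+\frac2k}e(u_\ell,u_\ell).
\]
By \eqref{eq:point},
\begin{equation}\label{eq:FE}
|\cF-\sE^2|\lesssim\lambda^2\sX^2+\eps^3 .
\end{equation}

\begin{lemma}\label{lem:mono}
For $t\le t_*$,
\[
\cF(t)+\frac\eta B\int_0^t\lambda\sD^2ds\le C\frac\eta B\int_0^t\lambda\sX^2ds+CB^{-4}\eps^2 .
\]
\end{lemma}
\begin{proof}
We split $\dot\cF$ into the contributions of the flow $\partial_tu=i\partial_x^2u+if(u)$, of the $\dot p_\ell$, of the potentials $\Phi_\ell$, and of the remaining sources.

\smallskip
\noindent\emph{Step 1: the flow without $F$.} In this step we differentiate only the first two terms of $\cF$, and we omit the contributions of $F$ and of the $\dot p_\ell$. Let $j=\Rea(\bar uPu)$ and $\mathcal T=\partial_t+\frac x{t+T}\partial_x$. The pseudo-conformal law reads
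\begin{equation}\label{eq:pc}
\frac d{dt}\int\Big(|Pu|^2-\frac{4\lambda^2}{k+1}|u|^{2k+2}\Big)=\frac{4(k-2)\lambda}{(k+1)T}\int|u|^{2k+2}.
\end{equation}
For real weights $\Theta(t,x)$ and $\Xi(t,x)$, the local conservation laws of mass and momentum give
\begin{multline}\label{eq:mor}
\frac d{dt}\int\big(\Theta j+\Xi|u|^2\big)=\int\Big(\frac{\Theta_x}\lambda|Pu|^2+\Big(\mathcal T\Theta+\frac{\Xi_x}\lambda\Big)j+(\mathcal T\Xi)|u|^2\\
+\lambda\Theta_{xx}\partial_x|u|^2-\frac{2k}{k+1}\lambda\Theta_x|u|^{2k+2}\Big).
\end{multline}
This holds for weights in $W^{2,\infty}_x$, by mollification. By \eqref{eq:point} and $k>2$, the right side of \eqref{eq:pc} has time integral at most $\eps^3$.

We have $\sE^2=\int(|Pu|^2-2pj+(p^2+q)|u|^2)$. By the definition of $p$ and Lemma \ref{lem:field}(a),
\[
\sE^2=\|Pu\|^2-2\sum_{\ell<m}\beta_\ell'\mathcal I_\ell-2\eta\sum_\ell\mathcal V_\ell+C_1\int j+C_2\int|u|^2 ,
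\]
where $C_1,C_2$ are functions of $p_1,\dots,p_m$ only, and
\[
\mathcal I_\ell=\int\Big(H(s_\ell)\big(j-\bar p_\ell|u|^2\big)+\beta_\ell H_1(s_\ell)|u|^2\Big),\qquad
\mathcal V_\ell=\int\varphi(x-x_\ell)\big(j-p_\ell|u|^2\big).
\]
The integrals of $j$ and $|u|^2$ are conserved by \eqref{eq:mor}.

Consider $\mathcal I_\ell$, and let $\Theta=H(s_\ell)$ and $\Xi=-\bar p_\ell H(s_\ell)+\beta_\ell H_1(s_\ell)$. Then $\Xi_x=-\pi_\ell\Theta_x$. Since $\dot x_\ell=v_\ell$, one has $\mathcal Ts_\ell=-\lambda^{-1}\pi_\ell\partial_xs_\ell$. The first three terms in \eqref{eq:mor} therefore form a square:
\[
\dot{\mathcal I}_\ell=\int\Big(\frac{\Theta_x}\lambda|(P-\pi_\ell)u|^2-\lambda\Theta_{xxx}|u|^2-\frac{2k}{k+1}\lambda\Theta_x|u|^{2k+2}\Big),\qquad\Theta_x=\frac{\chi_0(s_\ell)^2}{d_\ell}.
\]
Here $|(P-\pi_\ell)u|\ge2\lambda|\partial_x|u||$. Moreover, since $|u|\le1$ and $k>2$,
\[
\int\chi_0(s_\ell)^2|u|^{2k+2}\le\|u\|^2\|\chi_0(s_\ell)u^2\|_{L^\infty}^2\lesssim\|u\|^4\Big(\big\|\chi_0(s_\ell)\partial_x|u|\big\|^2+d_\ell^{-2}\|u\|^2\Big).
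\]
As $\|u\|$ is small, $\dot{\mathcal I}_\ell\ge-C\lambda d_\ell^{-3}\|u\|^2$. By \eqref{eq:iota} and \eqref{eq:point}, the terms $\mathcal I_\ell$ increase $\cF$ by at most $CL^{-2}\eps^2\eta^{-2}=CB^{-4}\eps^2$ in total.

Consider $\mathcal V_\ell$, and write $z=x-x_\ell$ and $V=V_\ell$. We have
\[
P-p_\ell=-2i\lambda D_\ell-\frac zT,\qquad\mathcal Tz=\frac z{t+T}-\frac{p_\ell}\lambda,\qquad\varphi'(z)=\frac2B\zeta_\ell^2 .
\]
So \eqref{eq:mor} becomes
\[
\dot{\mathcal V}_\ell=\lambda\int\Big(4\varphi'|D_\ell u|^2+\varphi''\partial_x|u|^2-\frac{2z\varphi'}{t+T}\Ima(\bar uD_\ell u)-\frac{2k}{k+1}\varphi'|u|^{2k+2}\Big).
\]
Following \cite{KMM}, we express this in terms of $V$. An integration by parts on each half-line gives
\[
\dot{\mathcal V}_\ell=\frac{2\lambda}B\Big(4\|V_x\|^2-\frac4B|u(x_\ell)|^2-\frac2{t+T}\int z\Ima(\bar VV_x)-\frac{2k}{k+1}I\Big),\qquad I=\int e^{\frac{2k|z|}B}|V|^{2k+2}.
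\]
Integrating the exponential in $I$ by parts gives $I\lesssim B\|u\|_{L^\infty}^kI^{1/2}\|V_x\|$. So the last term is at most $\|V_x\|^2$ in absolute value. The third term is bounded by $\|V_x\|^2+(t+T)^{-2}\|zV\|^2$, and $\|zV\|\lesssim B^2\eps/\lambda$ by \eqref{eq:point}. Using \eqref{eq:D}, we obtain
\begin{equation}\label{eq:diss}
-2\eta\sum_\ell\dot{\mathcal V}_\ell\le-\frac{\eta\lambda}B\big(8\sD^2-C\sX\sD\big)+\frac{C\eta B^3\eps^2}{T^2\lambda^3}.
\end{equation}
The last term has time integral at most $B^{-4}\eps^2$.

\smallskip
\noindent\emph{Step 2: the motion of the $p_\ell$.} Since $|\dot p_\ell|\lesssim\lambda|\fm|$, Lemma \ref{lem:field}(b) bounds this contribution by $C\lambda|\fm|\,\|u\|\sE$. Its time integral is $O(L\eps^3)$ by \eqref{boot1}.

\smallskip
\noindent\emph{Step 3: the potentials.} The source $F$ contributes
\begin{equation}\label{eq:var}
8\lambda^2(Du,DF)+2(qu,F)-8\lambda^2(f(u),F)
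\end{equation}
to the derivative of the first two terms of $\cF$. For the last term of $\cF$, we use \eqref{eq:ul}, \eqref{eq:forms}, \eqref{eq:F1} and \eqref{eq:D} to get
\begin{equation}\label{eq:edot}
\frac d{dt}\Big(4\lambda^2\alpha_\ell^{1+\frac2k}e(u_\ell,u_\ell)\Big)=-8\lambda^2(D_\ell u,D_\ell\Phi_\ell)+O\Big(\frac\lambda T\sX^2+\lambda^2\sX\big(|\fm|\sD+\Gamma_*\big)\Big).
\end{equation}
The first term on the right cancels the main part of \eqref{eq:var}.

To estimate what is left we need three bounds:
\begin{equation}\label{eq:three}
\|\rho_\ell^2\omega_\ell u\|\lesssim\frac\eta B\sX+\iota_0\lambda(\sD+1),\qquad
\|\rho_\ell^2Du\|\lesssim\sD+\iota_0,\qquad
\|\rho_\ell^2\sqrt q\,u\|^2\lesssim\eta^2\sX^2+\iota .
\end{equation}
The first follows from Lemma \ref{lem:field}(c) in the near zone. Outside it we use $\rho_\ell\le\iota_0$ and $|\omega_\ell u|\le2\lambda(|Du|+|D_\ell u|)$. The second follows from the first. For the third, Lemma \ref{lem:field}(d) bounds the norm by $C(\eta\sX+\iota)$, and the norm is also at most $\sE\le1$.

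Since $|\Phi_\ell|\lesssim\rho_\ell^{10}|u|$ and $|D_\ell\Phi_\ell|\lesssim\rho_\ell^{10}(|u|+|D_\ell u|)$, we conclude that
\begin{align*}
\lambda^2\big|(Du,D\Phi_\ell)-(D_\ell u,D_\ell\Phi_\ell)\big|+|(qu,\Phi_\ell)|
&\lesssim\lambda\sD\|\rho_\ell^2\omega_\ell u\|+\|\rho_\ell^2\omega_\ell u\|^2+\|\rho_\ell^2\sqrt q\,u\|^2\\
&\lesssim\frac{\eta\lambda}B\sX\sD+\eps\lambda\sD^2+\lambda^2\iota .
\end{align*}
The term $\frac\lambda T\sX^2$ in \eqref{eq:edot} obeys the same bound.

\smallskip
\noindent\emph{Step 4: the remaining sources.} By \eqref{eq:F1}, \eqref{eq:point} and Lemma \ref{lem:field}(d),
\begin{gather*}
\lambda^2|(Du,DF_1)|\lesssim\sum_\ell\Big(\eps\lambda\|\rho_\ell^2Du\|^2+\lambda^2(1+\iota)\Gamma_*\|\rho_\ell^2Du\|\Big),\\
|(qu,F_1)|\lesssim(1+\iota)\Gamma_*\sum_\ell\|\rho_\ell^2\sqrt q\,u\|,\qquad \lambda^2|(f(u),F)|\lesssim\eps\lambda\sX^2 .
\end{gather*}
In the terms with a factor $\iota$ we bound the norms and $\Gamma_*$ by $1$. In the others we use \eqref{eq:three}. All these expressions, and the term $\lambda^2\sX(|\fm|\sD+\Gamma_*)$ in \eqref{eq:edot}, are then at most
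\[
C\eps\lambda(\sD^2+|b|^2)+C\lambda^2\iota .
\]

\smallskip
We now add the four contributions and integrate. The terms $C\eps\lambda\sD^2$ are absorbed by \eqref{eq:diss}, and $C\sX\sD\le\sD^2+C^2\sX^2$. The terms $\eps\lambda|b|^2$ and $\lambda^2\iota$ have integral $O(\eps^3)$ by \eqref{eq:b} and \eqref{eq:iota}. Finally $\cF(0)\lesssim\eps^3$ by \eqref{eq:init} and \eqref{eq:FE}.
\end{proof}

\subsection{Conclusion of the \emph{a priori} estimates}
Apply Lemma \ref{lem:local} with $R=B$ and $\vartheta=\lambda^{1/2}$. By \eqref{eq:D} and \eqref{eq:b},
\[
\int_0^t\lambda\sX^2ds\lesssim B^{-\frac23}\int_0^t\lambda\sD^2ds+\eps^3 .
\]
For large $B$, Lemma \ref{lem:mono} then gives
\begin{equation}\label{eq:closed}
\cF(t)+\frac\eta{2B}\int_0^t\lambda\sD^2ds\lesssim B^{-4}\eps^2 .
\end{equation}
Since $\cF\ge-C\eps^2$ by \eqref{eq:FE}, we get $\int_0^t\lambda\sX^2\lesssim L\eps^2$. By Lemma \ref{lem:source}, $\int_0^t\lambda|\fm|\lesssim L\eps^2$. This improves the second bound in \eqref{boot1}.

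Next, \eqref{eq:closed} and \eqref{eq:FE} give
\begin{equation}\label{eq:EX}
\sE^2\lesssim B^{-4}\eps^2+\lambda^2\sX^2 ,
\end{equation}
so it remains to bound $\sX$ pointwise in time. Fix $t\le t_*$, and apply Lemma \ref{lem:local} with $R=B$ and $\vartheta(s)=\lambda(s)e^{(s-t)/B^2}$. By \eqref{eq:Y} and \eqref{eq:EX}, $\lambda^2\sY_B^2\lesssim B^{-4}\eps^2+\lambda^2\sX^2$. The resulting term $B^{-2/3}\int\vartheta^2\sX^2$ is absorbed on the left, and we obtain
\[
\int_0^t\vartheta^2\big(\sX^2+\|Du\|^2\big)ds\lesssim B^{-2}\eps^2 .
\]
By \eqref{eq:u}, Lemma \ref{lem:field}(d) and \eqref{eq:point},
\[
\frac d{ds}\sX^2\lesssim\sX\sum_\ell\|\rho_\ell D_\ell u\|+\sX(\sX+\Gamma_*)\lesssim\sX^2+\|Du\|^2+\eps^2|b|^2+\iota .
\]
Integrating $\frac d{ds}(\vartheta^2\sX^2)$ over $[0,t]$ gives $\lambda^2\sX^2(t)\lesssim B^{-2}\eps^2$. Together with \eqref{eq:EX} and \eqref{eq:b}, this improves \eqref{boot2} when $B$ is large.

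Under these bounds $\psi$ is bounded in $L^\infty$, and hence in $H^1$ by conservation of mass and energy. The modulation system remains nondegenerate. By continuity, the solution and its decomposition exist, and satisfy \eqref{boot1} and \eqref{boot2}, for as long as $\lambda^2|b^+|\le\eps$.

\subsection{Choice of the unstable parameters and conclusion}
Fix $r\in\mathcal B$. For $|a|\le\frac34\eps$, let $t(a)$ be the first time at which $\lambda^2|b^+|\ge\frac12\eps$. Suppose that $t(a)$ is always finite. By \eqref{eq:b}, $\lambda^2|b^+|$ has a positive derivative whenever it lies in $[\frac12\eps,\eps]$. Hence $t(a)$ is continuous, and
\[
a\mapsto\frac{b^+(t(a))}{|b^+(t(a))|}
\]
maps the ball continuously to the unit sphere. On the boundary of the ball, $t(a)=0$ and $|b^+(0)-a|\le\eps^2$. There the map is homotopic to $a/|a|$, which contradicts Brouwer's theorem.

Thus $t(a)=\infty$ for some $a$. Since $\lambda^2|b^+|$ stays bounded, \eqref{eq:b} forces $|b^+(0)|\lesssim\eps^2$, and so $|a|\lesssim\eps^2$. The bounds \eqref{eq:trapped} and (i) are contained in \eqref{boot1}, \eqref{boot2}, \eqref{eq:point} and \eqref{eq:mod}.

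For (ii), note that $|\omega_\ell|\le C_\sigma\la x-x_\ell\ra$. By \eqref{eq:F1},
\[
|F|+|\partial_xF|\le C_\sigma\sum_\ell\rho_\ell^5\big(|u|+|Du|+\Gamma\big),
\]
so that $\|F\|_{W^{1,1}}\le C_\sigma\eps/\lambda$.

For (iii), apply Lemma \ref{lem:local} once more, with $R=B\lambda^{1/2}$ and $\vartheta=\lambda^{5/8}$. By \eqref{eq:Y} we have $\sY_R\lesssim\eps/\lambda$, and $|b|\lesssim\eps\lambda^{-2}$. Therefore
\[
\int_0^\infty\lambda^{\frac54}\big(\sX^2+|b|^2+\iota_0\big)dt\lesssim\eps^2+\eps^2\int_0^\infty\lambda^{\frac54-\frac13-2}dt\lesssim T\eps^2 .
\]
Now (iii) follows from \eqref{eq:mod}. This proves Proposition \ref{prop:exist}.\qed

\section{Proof of Proposition \ref{prop:lip}}\label{sec:lip}
Let $\psi$ and $\psi^*$ be the two solutions. We work in the frames $G_\ell$ of $\psi$, and put $h=\psi^*-\psi$ and $h_\ell=G_\ell^{-1}h$. Let $t_1\in(0,\infty]$ be the first time at which
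\[
\Delta(t):=\max_\ell\|Q_\ell^*-Q_\ell\|
\]
reaches $\eps^{1/2}$; initially $\Delta\le\eps$. For $t\le t_1$, the function $G_\ell^{-1}Q^*_\ell$ is a soliton with scale $1+O(\eps)$, at distance $O(\Delta)$ from $\phi$ in $L^2$. Its parameters are then within $O(\Delta)$ of those of $\phi$, the phase being taken modulo $2\pi$. Consequently
\begin{equation}\label{eq:tangent}
G_\ell^{-1}(Q_\ell^*-Q_\ell)=Z_\ell+O(\Delta^2\varrho),\qquad Z_\ell\in\ker A^2,\qquad Z_\ell=O(\Delta\varrho).
\end{equation}

\subsection{Equation satisfied by the difference}
By \eqref{eq:tangent} and \eqref{eq:trapped}, $\|h\|_{L^\infty}\lesssim\eps^{1/2}$ for $t\le t_1$. Hence
\[
\partial_th=i\partial_x^2h+i\sum_\ell f'(Q_\ell)h+O(\eps^{\frac12}|h|),\qquad
\partial_th_\ell=\alpha_\ell^2Ah_\ell+O\big(\eps^{\frac12}\|h\|\big)\ \text{ in }\varrho^{-1}H^{-1}.
\]
Write $P_dh_\ell=h_\ell^+Z^++h_\ell^c$, with $h_\ell^c\in\ker A^2\oplus\R Z^-$. On this space $A$ has spectrum $\{0,-\nu\}$. We can therefore choose a Euclidean norm on it such that $\frac d{dt}|w|^2\le\nu_0|w|^2$ whenever $\dot w=\alpha_\ell^2Aw$. Let
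\[
\mathsf U=\sum_\ell|h_\ell^+|^2,\qquad\mathsf S=\sum_\ell|h^c_\ell|^2,\qquad\mathsf N=\|h\|^2+\sum_\ell\alpha_\ell^{\frac2k-1}n(h_\ell,h_\ell).
\]
The equations above and the first identity in \eqref{eq:forms} give
\begin{equation}\label{eq:USN}
\dot{\mathsf U}\ge4\nu_0\mathsf U-C\eps^{\frac12}\|h\|^2,\qquad
\dot{\mathsf S}\le\nu_0\mathsf S+C\eps^{\frac12}\|h\|^2,\qquad
|\dot{\mathsf N}|\le C\eps^{\frac12}\|h\|^2 .
\end{equation}
Cut the line at the midpoints between the solitons, and apply \eqref{eq:coer} to each piece of $h$. Since $n$ and $P_d$ are exponentially localized, the errors are $O(\eps\|h\|^2)$. We obtain
\begin{equation}\label{eq:Ncoer}
\mathsf N\ge C^{-1}\|h\|^2-C(\mathsf U+\mathsf S).
\end{equation}

\subsection{Conclusion of the proof}
Let $\mathcal C=\mathsf U-\mathsf S-\gamma\mathsf N$, where $\gamma>0$ is a small constant depending only on $k$, $m$ and the $\alpha_\ell^0$. If $\mathcal C>0$, then \eqref{eq:Ncoer} gives
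\begin{equation}\label{eq:cone}
\mathsf S\le2\mathsf U,\qquad\mathcal C\le2\mathsf U,\qquad\|h\|^2\lesssim\mathsf U ,
\end{equation}
and \eqref{eq:USN} gives $\dot{\mathcal C}\ge\nu_0\mathsf U\ge\frac12\nu_0\mathcal C$.

Suppose that $|a^*-a|>C_0\|r^*-r\|$ with $C_0$ large. At $t=0$,
\[
P_dh_\ell=(a_\ell^*-a_\ell)Z^++O\big((C_0^{-1}+\eps)|a^*-a|\big),\qquad|\mathsf N|\lesssim|a^*-a|^2 .
\]
So $\mathcal C(0)>0$, and $\mathcal C$ grows exponentially on $[0,t_1)$. Since $\mathcal C\lesssim\|h\|^2$ is bounded, $t_1$ is finite.

By \eqref{eq:trapped}, $h=\sum_\ell(Q^*_\ell-Q_\ell)+O(L\eps)$ in $L^2$. At time $t_1$ the summands are almost orthogonal, so $\|h\|\gtrsim\eps^{1/2}$. On the other hand, the $Z_\ell$ in \eqref{eq:tangent} have no component along $Z^+$, so $\mathsf U^{1/2}\lesssim\Delta^2+L\eps\lesssim L\eps$. This contradicts \eqref{eq:cone}. Hence $|a^*-a|\le C_0\|r^*-r\|$.\qed

\end{document}
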